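\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\title{Spectral functions of Dirac systems with locally square-integrable potentials:
a short proof of the recovery and characterisation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Sakhnovich showed how to recover a Dirac system with a locally square-integrable matrix
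potential from any of its spectral functions, and determined which matrix functions are spectral.
We give a short, self-contained proof of both theorems, on an interval and on the semiaxis.
They follow from one relation between the potential and the accelerant. This relation is a Volterra
equation for either of the two, and the contraction principle solves it in both directions.
No Weyl functions, interpolation theory, factorisation theorems or approximation by smooth
potentials are needed.
\end{abstract}

MSC(2020): 34A55, 34L40, 45D05

\vspace{0.2em}

{\bf Keywords}: Dirac system, spectral function, inverse problem, accelerant, transformation
operator, Volterra equation.

\section{Introduction}

{\bf 1.} The subject of this note is the self-adjoint Dirac system
\begin{equation}\label{dirac}
y'(x,z)=\I\big(zj+jV(x)\big)y(x,z),\quad
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},\quad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},
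\end{equation}
where $x\geq0$ and the $p\times p$ potential $v$ is locally square-integrable.
Its inverse spectral theory goes back to Krein \cite{Kr}, who related such systems to
convolution operators. The kernels of these operators are called accelerants.
Continuous matrix potentials are treated by the Gelfand--Levitan method in \cite{LM}, and locally
bounded ones by the method of operator identities in \cite{S02}. For unbounded potentials see
\cite{AHM,De,MP12,MP14,S15} and, for an approach through de Branges spaces when $p=1$, \cite{Ze}.

In \cite{S23}, A.~Sakhnovich gave a procedure that recovers $v$ from an arbitrary spectral
function $\tau$, and found necessary and sufficient conditions for $\tau$ to be spectral.
These are Theorems \ref{TmInv} and \ref{TmSet} below. His proof rests on a similarity theorem for
Volterra operators \cite{S15}, the description of spectral functions through Weyl functions
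\cite{S02}, the continuous factorisation and interpolation theorems of \cite{SL}, and a
factorisation lemma from \cite{S16}. The closest alternative is the correspondence between
accelerants and potentials, established for square-integrable scalar data in \cite[Section 5]{De}
and for integrable, even non-self-adjoint, matrix data in \cite{MP14}. Those proofs use triangular
factorisation and approximation by more regular data. In both approaches one factorises a given
operator and must then show that the factor comes from a differential system.

{\bf 2.} We prove both theorems of \cite{S23} without these tools. Put $q(x)=\frac{\I}{2}v(x/2)$,
let $E=E[q]$ be the transformation operator \eqref{E}, and consider the relation
\begin{equation}\label{key}
E[q]\,k=-\sqrt2\,q .
\end{equation}
The Lagrange identity shows that $\tau$ is spectral exactly when the convolution operator $S$
generated by $\tau$ equals $(E^*E)^{-1}$ (Lemma \ref{LaSp}). A direct computation shows that,
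under \eqref{key}, $(E^*E)^{-1}$ is the convolution operator with accelerant $k$
(Proposition \ref{PnKey}). Solving \eqref{key} for $k$ gives the recovery theorem, and solving it
for $q$ gives the characterisation. Since our triangular operators are always built from a
potential, nothing has to be factorised and no regularity of a factor has to be proved.
All existence statements come from one elementary lemma on Volterra equations.

The separate ingredients have precedents. Transformation operators are classical, and their
Lipschitz dependence on the potential is known (see \cite{AHM,MP14}). The functions $\beta,\gamma$,
the operator $\cK$ and its finite rank real part are taken from the method of operator identities
\cite{SL,S02,S23}. Formula \eqref{Ak} reverses a computation in \cite[Appendix A]{S23}, and our
appendix repeats another one for completeness. Relation \eqref{key} is the continuous form of
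Levinson's formula for the reflection coefficient; compare \cite{Kr,BLK}. Solving a nonlinear
Volterra equation for the coefficient with the help of an $L^2$ a priori bound is the idea of
layer stripping \cite{Sy,SWG}. Our contribution is to combine these into a direct proof.

{\it Notations.} We work on $[0,\ell]$ and put $a=2\ell$. The spectral parameters $z,t$ are always
real. We write $L^2_p$ for $L^2$ spaces of $\BC^p$-valued functions and set
$\cL=L^2((0,a);\BC^{p\times p})$. Matrices carry the Hilbert--Schmidt norm $|\cdot|$, and operators
act on matrix functions column by column. Further,
\[
\|f\|_x^2=\int_0^x|f(y)|^2dy,\quad
\|h\|_{d\tau}^2=\int_\BR h(t)^*d\tau(t)h(t),\quad
\wh f(t)=\int\E^{-\I tx}f(x)dx .
\]
The restriction from $(0,a)$ to $(0,\xi)$ is denoted by $P_\xi$. We put
$(\cA f)(x)=\int_0^xf(y)dy$ and $e_z(x)=\E^{\I zx}I_p$. The columns of $e_z$, $z\neq0$, span a
dense subspace of $L^2_p(0,a)$.

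\section{Preliminaries}

\subsection{Spectral functions and the functions $\beta$ and $\gamma$}

Let $u(x,z)$ be the solution of \eqref{dirac} with $u(0,z)=I_{2p}$, and put
\[
\psi(x,z)=u(x,z)\psi_0,\qquad \psi_0=\frac1{\sqrt2}\begin{bmatrix}I_p\\I_p\end{bmatrix}.
\]

\begin{Dn}
A nondecreasing $p\times p$ matrix function $\tau$ on $\BR$ is a spectral function of
\eqref{dirac} on $[0,\ell]$ if the transform $(Uh)(t)=\int_0^\ell\psi(x,t)^*h(x)dx$ satisfies
$\|Uh\|_{d\tau}=\|h\|$ for all $h\in L^2_{2p}(0,\ell)$. It is a spectral function on $[0,\infty)$
if this holds for every $\ell>0$.
\end{Dn}

For $0\leq x\leq a$ we set
\[
q(x)=\frac{\I}{2}v(x/2),\quad Q=\begin{bmatrix}0&q\\q^*&0\end{bmatrix},\quad
J=\begin{bmatrix}0&I_p\\I_p&0\end{bmatrix},
\]
\[
Z(x)=\begin{bmatrix}\beta(x)\\ \gamma(x)\end{bmatrix}
=\begin{bmatrix}\beta_1(x)&\beta_2(x)\\ \gamma_1(x)&\gamma_2(x)\end{bmatrix}
=\frac1{\sqrt2}\,u(x/2,0)\begin{bmatrix}I_p&I_p\\-I_p&I_p\end{bmatrix}.
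\]
Then $Z'=QZ$. As $Q=Q^*$ and $Qj=-jQ$, the product $Z^*jZ$ is constant and equals $J$.
Hence $Z^{-1}=JZ^*j$ and $ZJZ^*=j$. In terms of the block rows,
\begin{equation}\label{bg}
\beta'=q\gamma,\quad \gamma'=q^*\beta,\quad
\beta J\beta^*=I_p,\quad \gamma J\gamma^*=-I_p,\quad \beta J\gamma^*=0 .
\end{equation}
In particular,
\begin{equation}\label{v}
v(x/2)=2\I\,\beta'(x)J\gamma(x)^* .
\end{equation}
The function $Y(x,z)=\E^{\I zx/2}\psi(x/2,z)$, with upper block $Y_1$, solves the Krein system
\begin{equation}\label{Y}
Y'=QY+\I z\begin{bmatrix}Y_1\\0\end{bmatrix},\qquad Y(0,z)=\psi_0 .
\end{equation}

\subsection{Convolution operators}

With $A=\I\cA$ and $\Phi_2g\equiv g$ $(g\in\BC^p)$, the data attached to $\tau$ in \cite{S23} are
the weakly convergent integrals
\begin{align*}
S&=\int_\BR(I-tA)^{-1}\Phi_2\,d\tau(t)\,\Phi_2^*(I-tA^*)^{-1},\\
\Lambda&=\int_\BR\Big(A(I-tA)^{-1}+\frac{t}{1+t^2}I\Big)\Phi_2\,d\tau(t).
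\end{align*}
Since $(I-tA)^{-1}\Phi_2g=e_tg$, these formulas say that
\begin{gather}
\langle Sf,g\rangle=\int_\BR\wh g(t)^*d\tau(t)\wh f(t)\qquad\big(f,g\in L^2_p(0,a)\big),\label{S}\\
\Lambda(x)=\int_\BR\lambda(x,t)\,d\tau(t),\qquad
\lambda(x,t)=\frac{\E^{\I tx}-1}{t}+\frac{t}{1+t^2}.\label{Lam}
\end{gather}
Thus the integral for $S$ converges weakly to a bounded operator if and only if
\begin{equation}\label{bd}
\|\wh f\|_{d\tau}\leq C\|f\|\qquad\big(f\in L^2_p(0,a)\big).
\end{equation}
When $\Lambda$ agrees almost everywhere with a continuous function on $[0,a]$, we identify the two
and put
\begin{equation}\label{Phi}
\nu=\Lambda(0)-\I I_p,\quad \Phi_1(x)=\I\big(\nu-\Lambda(x)\big),\quad
\Pi(x)=\begin{bmatrix}\Phi_1(x)&I_p\end{bmatrix}.
\end{equation}
Note that $\Phi_1(0)=I_p$. We also regard $\Pi$ as an operator from $\BC^{2p}$ to $L^2_p(0,a)$.

Every $k\in\cL$ is extended to $(-a,a)$ by $k(-x)=k(x)^*$, and we write
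\[
(\cS[k]f)(x)=2f(x)+\int_0^ak(x-y)f(y)dy\qquad\big(f\in L^2_p(0,a)\big).
\]

\begin{La}\label{LaConv}
Let $\tau$ be nondecreasing and satisfy \eqref{bd}. Then $\int_\BR(1+t^2)^{-1}d\tau(t)<\infty$ and
\eqref{Lam} converges weakly. For $k\in\cL$, the equality $S=\cS[k]$ holds if and only if
$\Lambda$ is absolutely continuous on $[0,a]$, $\Phi_1'=k$ and $\nu=\nu^*$.
\end{La}

\begin{proof}
For $f(x)=\E^{-x}g$ we have $\wh f(t)=(1-\E^{-a(1+\I t)})(1+\I t)^{-1}g$, so the first claim
follows from \eqref{bd}. A shift of $f$ multiplies $\wh f$ by a unimodular scalar. Hence \eqref{bd}
holds on $L^2_p(-a,a)$ with a larger constant. Now write
\[
\lambda(x,t)=\frac{t\,\E^{\I tx}}{1+t^2}+\frac{\E^{\I tx}-1}{t(1+t^2)} .
\]
For $|x|\leq a$ the second term is bounded by $a/(1+t^2)$. Paired with $f\in L^2_p(-a,a)$ and
$g\in\BC^p$, the first term gives $\int\wh f(t)^*d\tau(t)\,t(1+t^2)^{-1}g$. By the Cauchy--Schwarz
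inequality, this integral converges and is $O(\|f\|\,|g|)$. So \eqref{Lam} converges weakly in
$L^2(-a,a)$, and $\Lambda(-x)=\Lambda(x)^*$ because $\lambda(-x,t)=\overline{\lambda(x,t)}$.

Let $f$ be smooth with compact support in $(0,a)$, and put
$\sigma(x)=\operatorname{sgn}(x)I_p+\int_0^xk(y)dy$. With distributional derivatives on $(-a,a)$,
\[
Sf=-\I\Lambda'*f,\qquad \cS[k]f=\sigma'*f\qquad\text{on }(0,a).
\]
Indeed, $\partial_x\lambda=\I\E^{\I tx}$, so the first equality is Fubini's theorem when $d\tau$ is
cut off to a bounded interval, and it survives the weak limit. For fixed $x\in(0,a)$, the functions
$f(x-\cdot)$ are all the test functions on $(x-a,x)$, and these intervals cover $(-a,a)$. Hence
$S=\cS[k]$ if and only if $D=\Lambda-\I\sigma$ is constant on $(-a,a)$. Since $D(-x)=D(x)^*$, this
means that $D$ is a Hermitian constant on $(0,a)$. By \eqref{Phi}, that is the stated condition.
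\end{proof}

\subsection{Volterra equations}

We use the following standard form of the contraction principle.

\begin{La}\label{LaV}
Let $\cX$ be a Hilbert space with norm $|\cdot|$, and let $F$ be a possibly nonlinear map of
$L^2((0,b);\cX)$ into itself. Suppose that, for some $C>0$ and all $f,g$,
\begin{equation}\label{V}
|(Ff)(x)-(Fg)(x)|\leq C\|f-g\|_x\quad\text{for almost all }x .
\end{equation}
Then $f=h+Ff$ has a unique solution for every $h\in L^2((0,b);\cX)$. If $F$ is linear, then
$\|f\|_\xi\leq2\E^{2C^2b}\|h\|_\xi$ for $0<\xi\leq b$.
\end{La}

\begin{proof}
Put $[f]_\xi^2=\int_0^\xi\E^{-4C^2x}|f(x)|^2dx$. Squaring \eqref{V} and changing the order of
integration gives $[Ff-Fg]_\xi\leq\frac12[f-g]_\xi$. Take $\xi=b$ and apply Banach's theorem.
For linear $F$ the same inequality yields $[f]_\xi\leq2[h]_\xi$, and the estimate follows.
\end{proof}

\section{Inverse problem}\label{inv}

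{\bf 1.} We construct the transformation operators from the equation
\begin{equation}\label{N}
N(x,s)=Q(s)\psi_0+\int_s^xQ(y)N(y,y-s)dy\qquad(0<s<x\leq a).
\end{equation}
We extend $N(x)=N(x,\cdot)$ by zero to $s>x$ and view it as an element of
$\cX=L^2((0,a);\BC^{2p\times p})$.

\begin{La}\label{LaN}
For every $q\in\cL$, equation \eqref{N} has a unique solution $N=N[q]$ in $L^2((0,a);\cX)$, and
\begin{equation}\label{rep}
\psi(x/2,z)=\E^{\I zxj/2}\Big(\psi_0+\int_0^x\E^{-\I zsj}N(x,s)ds\Big).
\end{equation}
For every $R>0$ there is a constant $C_R$ such that
\begin{equation}\label{Lip}
\big|N[q](x)-N[r](x)\big|\leq C_R\|q-r\|_x\quad\text{whenever}\quad\|q\|_x,\|r\|_x\leq R .
\end{equation}
\end{La}

\begin{proof}
Write \eqref{N} as $N=h_q+F_qN$. Both $h_q$ and $F_q$ are additive in $q$, and by Minkowski's
inequality
\begin{equation}\label{hF}
|h_q(x)|=\|q\|_x,\qquad|(F_qN)(x)|\leq\int_0^x|q(y)|\,|N(y)|dy\leq\|q\|_x\|N\|_x .
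\end{equation}
Lemma \ref{LaV} gives a unique solution, and the right-hand side of \eqref{N} defines $N(x)$ for
every $x$. By uniqueness on $(0,x)$, $N[q](x)$ depends only on $P_xq$. In proving \eqref{Lip} we
may therefore assume $\|q\|_a,\|r\|_a\leq R$. Let $C$ denote constants depending only on $R$ and
$a$. Lemma \ref{LaV} gives $\|N[r]\|_a\leq C$. The difference $D=N[q]-N[r]$ satisfies
\[
D=\big(h_{q-r}+F_{q-r}N[r]\big)+F_qD ,
\]
where the value of the bracket at $x$ has norm at most $C\|q-r\|_x$. Hence
$\|D\|_x\leq C\|q-r\|_x$ by Lemma \ref{LaV}. Inserting this into the last equation and using
\eqref{hF}, we get \eqref{Lip}.

Let $w(x)$ be the bracket in \eqref{rep}. Substitute \eqref{N} into it, put $s=y-\eta$ in the double
integral and use $\E^{\I z\eta j}Q=Q\E^{-\I z\eta j}$. The result is
\[
w(x)=\psi_0+\int_0^x\E^{-\I zyj}Q(y)w(y)dy .
\]
So both sides of \eqref{rep} solve $\phi'=(\I zj/2+Q)\phi$, $\phi(0)=\psi_0$.
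\end{proof}

Let $N_1$ and $N_2$ be the upper and lower blocks of $N$. Define $E=E[q]$ in $L^2_p(0,a)$ and
$T:L^2_p(0,a)\to L^2_{2p}(0,\ell)$ by
\begin{align}
(Ef)(x)&=\frac1{\sqrt2}f(x)+\int_0^xN_1(x,s)f(x-s)ds,\label{E}\\
(Tf)(x)&=\frac1{\sqrt2}\begin{bmatrix}f(\ell+x)\\f(\ell-x)\end{bmatrix}
+\int_0^{2x}\begin{bmatrix}N_1(2x,s)f(\ell+x-s)\\N_2(2x,s)f(\ell-x+s)\end{bmatrix}ds.\label{T}
\end{align}
Since $N[0]=0$, the norms $|N(x)|$ are bounded by \eqref{Lip}. Thus the integral in \eqref{E} is at
most $C\|f\|_x$, and the one in \eqref{T} is at most $C\|f\|_{L^2(\ell-x,\ell+x)}$. By
Lemma~\ref{LaV}, {\it $E$ and $T$ are bounded and have bounded inverses}. (For $T$, identify $f$
unitarily with the function $x\mapsto(f(\ell+x),f(\ell-x))$ on $(0,\ell)$.) Formula \eqref{rep}
gives
\begin{equation}\label{ET}
Ee_z=Y_1(\cdot,z),\qquad Te_z=\E^{\I z\ell}\psi(\cdot,z).
\end{equation}
Also, $P_\xi E=E_\xi P_\xi$, where $E_\xi$ is the operator \eqref{E} constructed on $(0,\xi)$ from
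$P_\xi q$.

\begin{La}\label{LaSp}
A nondecreasing $\tau$ is a spectral function of \eqref{dirac} on $[0,\ell]$ if and only if
\eqref{bd} holds and $S=(E^*E)^{-1}$.
\end{La}

\begin{proof}
Differentiate $\psi(x,t)^*j\psi(x,z)$ and $Y(x,t)^*jY(x,z)$ using \eqref{dirac} and \eqref{Y}.
Since $\psi_0^*j\psi_0=0$, we obtain the Lagrange identities
\begin{align*}
\I(z-t)\int_0^\ell\psi(x,t)^*\psi(x,z)dx&=\psi(\ell,t)^*j\psi(\ell,z),\\
\I(z-t)\int_0^aY_1(x,t)^*Y_1(x,z)dx&=\E^{\I(z-t)\ell}\psi(\ell,t)^*j\psi(\ell,z).
\end{align*}
By \eqref{ET}, $\int_0^\ell(Te_t)^*Te_z\,dx=\int_0^a(Ee_t)^*Ee_z\,dx$ for $z\neq t$, and by
continuity for $z=t$. Therefore $T^*T=E^*E$.

Next, \eqref{ET} gives $(Uh)(t)=\E^{\I t\ell}\wh f(t)$ with $f=T^*h$. Here $f$ runs through all of
$L^2_p(0,a)$, and $\|h\|^2=\langle(T^*T)^{-1}f,f\rangle$. So $U$ is isometric if and only if
$\|\wh f\|^2_{d\tau}=\langle(E^*E)^{-1}f,f\rangle$ for all $f$.
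\end{proof}

{\bf 2.} We now compute $(E^*E)^{-1}$. The result serves both theorems.

\begin{Pn}\label{PnKey}
Let $q,k\in\cL$ satisfy $E[q]k=-\sqrt2\,q$ on $(0,\xi)$, where $0<\xi\leq a$. Then
\[
E\begin{bmatrix}I_p+\cA k&I_p\end{bmatrix}=\beta\ \text{ on }(0,\xi),\qquad
(E_\xi^*E_\xi)^{-1}=P_\xi\cS[k]P_\xi^* .
\]
\end{Pn}

\begin{proof}
Only $P_\xi q$ and $P_\xi k$ are involved, so we may take $\xi=a$. Put
\[
(\cK f)(x)=\beta(x)J\int_0^x\beta(y)^*f(y)dy .
\]

Step 1. Variation of constants in \eqref{Y}, with $Z^{-1}=JZ^*j$, gives $Y_1=\beta_2+\I z\cK Y_1$.
That is, $Ee_z=\beta_2+\I z\cK Ee_z$, and in particular $EI_p=\beta_2$. Applying $E$ to
$e_z=I_p+\I z\cA e_z$ gives $Ee_z=\beta_2+\I zE\cA e_z$. By comparison, $E\cA=\cK E$.
Since $\beta^*q=(\gamma')^*$ and $\beta J\gamma^*=0$, it follows that
\begin{equation}\label{Ak}
E\cA k=-\sqrt2\,\cK q=-\sqrt2\,\beta J\big(\gamma-\gamma(0)\big)^*
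=\sqrt2\,\beta J\gamma(0)^*=\beta_1-\beta_2 .
\end{equation}
This proves the first claim.

Step 2. Let $f:\BR\to\BC^p$ be smooth with support in $(0,a)$. For $0\leq\eta\leq a$, let
$f_\eta(x)=f(x+\eta)$ on $(0,a)$ and $g_\eta=(E^*)^{-1}f_\eta'$. As $f_\eta=-\cA^*f_\eta'$, the
equality $E\cA=\cK E$ yields $(E^*)^{-1}f_\eta=-\cK^*g_\eta$. The operator $\cK+\cK^*$ has the
kernel $\beta(x)J\beta(y)^*$ on the whole square $(0,a)^2$. Hence
\begin{equation}\label{flux}
-\frac{d}{d\eta}\big\|(E^*)^{-1}f_\eta\big\|^2=\langle(\cK+\cK^*)g_\eta,g_\eta\rangle
=c(\eta)^*Jc(\eta),
\end{equation}
where, by Step 1 and integration by parts,
\[
c(\eta)=\int_0^a\beta^*g_\eta\,dx=\int_0^a(E^{-1}\beta)^*f_\eta'\,dx
=-\begin{bmatrix}f(\eta)+\int_\eta^ak(y-\eta)^*f(y)dy\\ f(\eta)\end{bmatrix}.
\]
Integrate \eqref{flux} over $(0,a)$. Since $f_0=f$ and $f_a=0$, we get
\[
\big\|(E^*)^{-1}f\big\|^2
=2\|f\|^2+2\operatorname{Re}\int_0^a\!\!\int_\eta^af(\eta)^*k(\eta-y)f(y)\,dy\,d\eta
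=\langle\cS[k]f,f\rangle .
\]
Such $f$ are dense in $L^2_p(0,a)$, and the second claim follows.
\end{proof}

{\bf 3.} We can now prove the recovery theorem of \cite[Section 3]{S23}.

\begin{Tm}\label{TmInv}
Let $v$ be square-integrable on $[0,\ell]$ and let $\tau$ be any spectral function of \eqref{dirac}
on $[0,\ell]$. Then $\tau$ determines $v$, in the following way.
\begin{enumerate}
\item The integrals \eqref{S} and \eqref{Lam} converge weakly, $S$ is bounded, positive and
boundedly invertible, and $\Lambda$ is absolutely continuous. Form $\Pi$ by \eqref{Phi} and put
$S_\xi=P_\xi SP_\xi^*$.
\item The function $H=\beta^*\beta$ is given by
\begin{equation}\label{H}
H(\xi)=\frac{d}{d\xi}\big(\Pi^*P_\xi^*S_\xi^{-1}P_\xi\Pi\big).
\end{equation}
From $H$ one finds $\beta$ by \eqref{A1} and then $\gamma$ by \eqref{A2}.
\item The potential is given by \eqref{v}.
\end{enumerate}
\end{Tm}

\begin{proof}
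Put $k=-\sqrt2\,E^{-1}q\in\cL$. By Lemma \ref{LaSp} and Proposition \ref{PnKey}, \eqref{bd} holds
and
\begin{equation}\label{SS}
S=(E^*E)^{-1}=\cS[k].
\end{equation}
Together with Lemma \ref{LaConv}, this gives the first item and $\Phi_1=I_p+\cA k$.
Proposition~\ref{PnKey} now says that $E\Pi=\beta$ and $S_\xi^{-1}=E_\xi^*E_\xi$. Therefore
\[
\Pi^*P_\xi^*S_\xi^{-1}P_\xi\Pi=\int_0^\xi\beta(x)^*\beta(x)dx,
\]
which is \eqref{H}. Formulas \eqref{A1} and \eqref{A2} are derived from \eqref{bg} in the appendix,
and \eqref{v} was obtained above.
\end{proof}

\begin{Rk}
Since $\gamma'=q^*\beta=-\frac1{\sqrt2}(E\Phi_1')^*E\Pi$ and $S_\xi^{-1}=E_\xi^*E_\xi$, we also
obtain the direct formula for $\gamma$ from \cite[Appendix A]{S23}:
\[
\gamma(\xi)=\frac1{\sqrt2}\Big(\begin{bmatrix}-I_p&I_p\end{bmatrix}
-\int_0^\xi\Phi_1'(x)^*\big(S_\xi^{-1}P_\xi\Pi\big)(x)dx\Big).
\]
\end{Rk}

\section{Characterisation of the spectral functions}

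{\bf 1.} The conditions on a $p\times p$ matrix function $\tau$ in \cite[Section 4]{S23} are as
follows.
\begin{itemize}
\item[$(i)$] $\tau$ is nondecreasing and $\int_\BR(1+t^2)^{-1}d\tau(t)<\infty$.
\item[$(ii)$] The integral \eqref{S} converges weakly to a bounded positive operator $S$ in
$L^2_p(0,2\ell)$ which has a bounded inverse.
\item[$(iii)$] $\Lambda$, and hence $\Phi_1$, is absolutely continuous on $[0,2\ell]$ with a
square-integrable derivative, and $\nu=\nu^*$.
\end{itemize}

\begin{Tm}\label{TmSet}
A $p\times p$ matrix function $\tau$ is a spectral function of some system \eqref{dirac} on
$[0,\ell]$ with a square-integrable potential if and only if it satisfies $(i)$--$(iii)$.
\end{Tm}

{\bf 2.} The only missing step is to solve \eqref{key} for $q$.

\begin{La}\label{LaEx}
Let $k\in\cL$ and $\cS[k]\geq\varepsilon I$ for some $\varepsilon>0$. Then there is $q\in\cL$ with
$E[q]k=-\sqrt2\,q$.
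\end{La}

\begin{proof}
By \eqref{E}, the equation to be solved is
\[
q=-\frac12k+Gq,\qquad (Gq)(x)=-\frac1{\sqrt2}\int_0^xN_1[q](x,s)k(x-s)ds .
\]
Choose $R>0$ with $2\varepsilon R^2>\|k\|_a^2$ and put $M=C_{R+1}\|k\|_a$. We have $G0=0$, and
\eqref{Lip} gives
\[
|(Gq)(x)-(Gr)(x)|\leq M\|q-r\|_x\quad\text{if}\quad\|q\|_x,\|r\|_x\leq R+1 .
\]
Let $\chi$ equal $1$ on $[0,R]$, vanish on $[R+1,\infty)$ and be linear in between. Put
$(Fq)(x)=\chi(\|q\|_x)(Gq)(x)$. We claim that $F$ satisfies \eqref{V}. By symmetry, let
$\|q\|_x\leq\|r\|_x$, and write
\[
(Fq-Fr)(x)=\big(\chi(\|q\|_x)-\chi(\|r\|_x)\big)(Gq)(x)+\chi(\|r\|_x)(Gq-Gr)(x).
\]
The first term vanishes unless $\|q\|_x\leq R+1$, and the second vanishes unless
$\|r\|_x\leq R+1$. So the sum has norm at most $(R+2)M\|q-r\|_x$, as claimed.

By Lemma \ref{LaV}, there is $q\in\cL$ with $q=-\frac12k+Fq$. It remains to show that
$\|q\|_a\leq R$, for then $Fq=Gq$. Otherwise $\|q\|_\xi=R$ for some $\xi\in(0,a)$. On $(0,\xi)$ we
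have $Fq=Gq$, that is, $E[q]k=-\sqrt2\,q$. Proposition \ref{PnKey} gives
$(E_\xi^*E_\xi)^{-1}\geq\varepsilon I$, so $\|E_\xi\|^2\leq\varepsilon^{-1}$ and
\[
2R^2=2\|q\|_\xi^2=\|E_\xi P_\xi k\|_\xi^2\leq\varepsilon^{-1}\|k\|_a^2<2R^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TmSet}]
Necessity follows from \eqref{SS} and Lemma \ref{LaConv}. Conversely, assume $(i)$--$(iii)$ and put
$k=\Phi_1'$. Then $S=\cS[k]$ by Lemma \ref{LaConv}, and $S\geq\varepsilon I$ for some
$\varepsilon>0$ by $(ii)$. Take $q$ from Lemma \ref{LaEx} and set $v(x)=-2\I q(2x)$.
Proposition~\ref{PnKey} gives $S=(E^*E)^{-1}$. By Lemma \ref{LaSp}, $\tau$ is a spectral function of
the system with potential $v$.
\end{proof}

{\bf 3.} The results of \cite{S23} on recovery and characterisation for the semiaxis follow.

\begin{Cy}
A matrix function $\tau$ is a spectral function of some system \eqref{dirac} on $[0,\infty)$ with a
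locally square-integrable potential if and only if $(i)$--$(iii)$ hold for a sequence
$\ell=\ell_n\to\infty$. The potential is unique, and Theorem \ref{TmInv} recovers it on every finite
interval.
\end{Cy}

\begin{proof}
Necessity, uniqueness and recovery follow by applying the two theorems on each $[0,\ell]$. For
sufficiency, Theorem \ref{TmSet} provides a potential $v_n$ on each $[0,\ell_n]$. A spectral
function on an interval is also spectral on every shorter one. By Theorem \ref{TmInv} the $v_n$
therefore agree on common intervals, and together they define the required potential.
\end{proof}

\appendix
\section{From $H$ to $\beta$ and $\gamma$}

We verify the two linear differential equations of \cite[Appendix A]{S23} that appear in
Theorem \ref{TmInv}. By \eqref{bg}, $\beta_1\beta_2^*+\beta_2\beta_1^*=I_p$, so $\beta_1(x)$ and
$\beta_2(x)$ are invertible.

{\bf 1.} Put $\wt\beta=\begin{bmatrix}0&I_p\end{bmatrix}H=\beta_2^*\beta$ and
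$\theta=(\beta_2^*)^{-1}$. Then $\wt\beta J\wt\beta^*=\beta_2^*\beta_2$ is invertible and equals the
second block $\wt\beta_2$ of $\wt\beta$. Substituting $\beta=\theta\wt\beta$ into
$\beta'J\wt\beta^*=q\gamma J\beta^*\beta_2=0$, we obtain
\begin{equation}\label{A1}
\beta=\theta\wt\beta,\qquad
\theta'=-\theta\,\wt\beta'J\wt\beta^*\,\wt\beta_2^{-1},\qquad\theta(0)=\sqrt2\,I_p .
\end{equation}

{\bf 2.} Put $\wt\gamma=\frac12\begin{bmatrix}-(\beta_2^*)^{-1}&(\beta_1^*)^{-1}\end{bmatrix}$ and
$\vartheta=2\gamma_2\beta_1^*$. As $\gamma J\beta^*=0$, we also have
$\vartheta=-2\gamma_1\beta_2^*$, and so $\gamma=\vartheta\wt\gamma$. The equality
$\gamma J\gamma^*=-I_p$ shows that $\wt\gamma J\wt\gamma^*$ is invertible. From
$\gamma'J\wt\gamma^*=q^*\beta J\wt\gamma^*=0$ we obtain
\begin{equation}\label{A2}
\gamma=\vartheta\wt\gamma,\qquad
\vartheta'=-\vartheta\,\wt\gamma'J\wt\gamma^*\big(\wt\gamma J\wt\gamma^*\big)^{-1},\qquad
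\vartheta(0)=I_p .
\end{equation}
The coefficients in \eqref{A1} and \eqref{A2} are integrable and are computed from $H$ and from
$\beta$, respectively. Hence these equations determine $\beta$ and $\gamma$ uniquely.

\end{document}
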